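\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{{\alpha_0}}

\begin{document}

\title[Critical hyperbolic Anderson model]{The critical hyperbolic Anderson model\\ and the exact limit of Skorohod solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

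\begin{abstract}
We consider the wave equation on $\R^3$ with a multiplicative Gaussian noise having time covariance $|t|^{-\alpha_0}$ and a non-negative spatial covariance with spectral measure $\mu$. We prove that a Skorohod solution exists as a random distribution for a short time if and only if $\mu(B_R)=O(R^{3-\alpha_0}\log R)$, and for all times if and only if $\mu(B_R)=o(R^{3-\alpha_0}\log R)$. Critical homogeneous noises, which admit no random field solution, thus have a global solution at every coupling, while rougher homogeneous noises have no solution. We compute the small scale variance of the critical solution. For a model on the logarithmic frontier we obtain the exact rate of loss of regularity and the exact explosion time. Noises that are constant or white in time are also treated, and a conjecture of Balan, Chen and Chen is proved.
\end{abstract}

\maketitle
\tableofcontents

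\section{Introduction}

A basic question about any stochastic PDE is how rough its noise may be. For the hyperbolic Anderson model, Chen, Deya, Song and Tindel \cite{CDST} found the exact condition under which the Skorohod solution is a random field, with a square integrable value at each point. But the equation is linear and also makes sense for distributions, and several central models of the parabolic theory exist only in that form \cite{MT,CSZ}. One would therefore like to know whether the wave equation can be solved on the threshold of \cite{CDST}, or past it. We answer this question for the whole class of noises considered there.

The equation is
\begin{equation}\label{e:swe}
\partial_t^2u=\Delta u+u\,\dot W\quad\text{on }\R_+\times\R^3,\qquad u(0,\cdot)=1,\quad \partial_tu(0,\cdot)=0,
\end{equation}
with the product taken in the Skorohod sense. The noise is centered Gaussian and
\begin{equation}\label{e:cov}
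\E[\dot W(s,x)\dot W(t,y)]=|s-t|^{-\al}\gamma(x-y),
\end{equation}
where $\gamma$ is non-negative and non-negative definite, with spectral measure $\mu$. For $\al\in(0,1)$, the result of \cite{CDST} is that a random field solution exists if and only if
\begin{equation}\label{e:CDST}
\int(1+|\xi|)^{\al-3}\mu(d\xi)<\infty .
\end{equation}
In dimensions one and two this condition always holds. Among the physical dimensions, a threshold thus appears only in dimension three.

We call \emph{generalized solution in $L^p$} a solution for which only the spatial averages $u(t,\phi)$, $\phi\in C_c^\infty(\R^3)$, are required to be in $L^p(\Omega)$; see Definition \ref{def:sol}. Let $T_p\in[0,\infty]$ be its maximal time of existence, and let $B_R$ be the open ball of radius $R$ about the origin. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\al\in(0,1)$ and set
\[
A=\limsup_{R\to\infty}\frac{\mu(B_R)}{R^{3-\al}\log R}\in[0,\infty].
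\]
For every $p\in(1,\infty)$, generalized solutions in $L^p$ are unique, and
\begin{equation}\label{e:life}
\frac{c}{A\max(1,p-1)}\le T_p\le\frac{C}{A\min(1,p-1)},
\end{equation}
where $c,C>0$ depend only on $\al$. In particular:
\begin{enumerate}
\item[(i)] Equation \eqref{e:swe} has a generalized solution on some time interval if and only if $\mu(B_R)=O(R^{3-\al}\log R)$.
\item[(ii)] It has one for all times if and only if $\mu(B_R)=o(R^{3-\al}\log R)$. The solution then has moments of every order.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:hom}
Let $\al\in(0,1)$, and let $\gamma\ne0$ be homogeneous of degree $-\alpha$. If $\al+\alpha\le3$, there is a global generalized solution with moments of every order. If $\al+\alpha>3$, there is no generalized solution, in any $L^p$ with $p>1$, on any time interval.
\end{corollary}

\begin{remark}
The critical line $\al+\alpha=3$ is excluded by \eqref{e:CDST}. It contains the Riesz kernel $|x|^{\al-3}$, and the fractional Brownian sheets with indices in $(\frac12,1)$ such that $H_0+H_1+H_2+H_3=\frac52$. On this line the solutions driven by smoothed noise converge, with no weakening of the coupling (Remark \ref{rem:approx}). The negative half of the corollary is not predicted by power counting, according to which \eqref{e:swe} is subcritical as long as $\al+\alpha<4$.
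\end{remark}

We next describe the new solutions at small scales. Fix a test function $\phi\ge0$ with $\int\phi=1$, and write $\phi_\eps=\eps^{-3}\phi(\cdot/\eps)$.

\begin{theorem}\label{thm:crit}
Let $\al\in(0,1)$ and $\gamma(x)=\theta|x|^{\al-3}$ with $\theta>0$. For every $t>0$,
\[
\lim_{\eps\to0}\frac{\log\E[u(t,\phi_\eps)^2]}{\sqrt{\log(1/\eps)}}=2\sqrt{\frac{\theta t}{1-\al}} .
\]
\end{theorem}

With one more logarithm in the covariance, the solution loses regularity as time passes, until it explodes. For $z\in(0,1)$, $\sigma\in\R$ and $y=(y^1,y^2,y^3)\in\R^3$, define
\begin{equation}\label{e:m}
\begin{gathered}
H_z(\sigma,y)=\frac1{2|y|}\int_{\sigma-|y|}^{\sigma+|y|}|a|^{-z}da,\\
m(z)=\frac1{4\pi}\int_{\R^3}\frac{H_z(1-y^1,y)}{|1-y^1|^{\al}|y|^{3-\al}}\,dy,\qquad
\Theta(z)=\int_0^z\frac{dz'}{m(z')} .
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:front}
Let $\al\in(0,1)$. Suppose that $\gamma$ is a function, locally bounded off the origin, with $\gamma(x)\sim|x|^{\al-3}\log(1/|x|)$ as $x\to0$. Then $T_2=\Theta(1)\in(0,\infty)$. At time $t=\Theta(z)$, for $z\in(0,1)$,
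\[
\lim_{\eps\to0}\frac{\log\E[u(t,\phi_\eps)^2]}{\log(1/\eps)}=z .
\]
\end{theorem}

An example of such a covariance is a suitable multiple of $\int_0^1e^{-|x|^2/r^2}r^{\al-4}\log(1/r)\,dr$.

The two ends of the scale of time covariances obey different criteria.

\begin{theorem}\label{thm:ends}
\textup{(i)} Let $\al=0$. If $\mu(B_R)=o(R^3)$, there is a global random field solution with moments of every order. Otherwise $T_p<\infty$ for every $p>1$. For the white noise $\gamma=\theta\delta_0$ and $p\ge2$,
\begin{equation}\label{e:BCC}
T_p=\frac{\sqrt2}{\theta(p-1)\sqrt{\cM}},\qquad\text{where}\quad \cM=\sup_{\|g\|_2=1}\Big\{\|g\|_4^2-\frac12\|\nabla g\|_2^2\Big\}.
\end{equation}
\textup{(ii)} Replace $|s-t|^{-\al}$ by $\delta_0(s-t)$ in \eqref{e:cov}. There is a global generalized solution in $L^2$ whose second moments grow at most exponentially in $t$ if and only if, for some $K<\infty$,
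\begin{equation}\label{e:trace}
\int g^2\,d\gamma\le K\big(\|g\|_2^2+\|\nabla g\|_2^2\big)\qquad\text{for all }g\in C_c^\infty(\R^3).
\end{equation}
\end{theorem}

\begin{remark}
Our non-existence statements concern solutions having a moment of some order $p>1$. Theorems \ref{thm:crit} and \ref{thm:front} describe second moments, and we do not prove pathwise versions of them. Dimensions $d\ge4$ and Stratonovich solutions are not treated.
\end{remark}

Let us compare these results with earlier work.

\smallskip\noindent(i) For noise that is white in time, random field solutions exist under Dalang's condition $\int(1+|\xi|)^{-2}\mu(d\xi)<\infty$ \cite{Da}. Their second moment is linked to a Schr\"odinger operator in \cite{BS19}, and that link underlies Theorem \ref{thm:ends}(ii). By Hardy's inequality, \eqref{e:trace} holds for $\gamma=\theta|x|^{-2}$, which violates Dalang's condition. Mueller and Tribe \cite{MT} solved the heat equation with this noise for small $\theta$. For the wave equation every $\theta$ is allowed.

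\smallskip\noindent(ii) For noise that is fractional in time, Dalang's condition was shown to be sufficient in \cite{Ba,BS17}, and was then replaced by \eqref{e:CDST} in \cite{CDST}. Exact moment asymptotics in dimension one appear in \cite{BCW}. We know of no earlier construction of a solution when \eqref{e:CDST} fails and $\al\in(0,1)$.

\smallskip\noindent(iii) For time-independent noise, \cite{CDST} leaves open a gap between necessary and sufficient conditions, which Theorem \ref{thm:ends}(i) closes. For white noise in $\R^3$, Balan, Chen and Chen \cite{BCC} proved existence in $L^p$ up to the time \eqref{e:BCC}. They showed that this time is sharp for $p=2$ and conjectured the same for $p>2$. Rough time-independent noises on the line are studied in \cite{WXZ}.

\smallskip\noindent(iv) Stratonovich and pathwise solutions are constructed in \cite{CDST2,XC,LC,CLO}. The sharp condition found in \cite{XC} reads $\al+\alpha<2$ in the homogeneous case.

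\smallskip
The second moment of the $n$-th chaos is a sum over $n!$ permutations. In \cite{CDST} each term is bounded by the one coming from the identity, and the resulting factor $n!$ is too large for our purposes. The proof has three ingredients.
\begin{itemize}
\item We replace $n!$ by $e^{o(n)}$, at the price of a harmless change in the covariance. To do so we write the time covariance as a mixture of intervals and count the orders in which short intervals can be visited.
\item The remaining term is an explicit integral over the relative positions of two particles. It corresponds to the ladder diagrams of kinetic theory; see for instance \cite{EY}.
\item We estimate this integral with a power weight whose exponent moves by $O(1/n)$ at each step, as in Ovsyannikov's proof of the Cauchy--Kovalevskaya theorem.
\end{itemize}

Here is a heuristic reason for the logarithm. The noise amplifies waves of frequency $R$ at a rate of order $\mu(B_R)R^{\al-3}$, and sends a fraction $R^{-O(1)}$ of them back to low frequencies. The two effects balance when the rate is of order $\log R$. A similar balance produces the loss of derivatives for wave operators with log-Lipschitz coefficients \cite{CL}.

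Section \ref{sec:pre} contains the definitions and the two-particle integral. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, Theorems \ref{thm:crit} and \ref{thm:front} in Section \ref{sec:crit}, and Theorem \ref{thm:ends} in Section \ref{sec:ends}.

Constants $c,C$ depend at most on $\al$. Constants $c',C'$ may also depend on $\gamma,t,\phi$ and other fixed parameters, but not on $n$, $\eps$ or the regularization parameter $\kappa$ introduced below.

\section{Preliminaries}\label{sec:pre}

\subsection{The Gaussian noise}

\begin{hypothesis}
The covariance $\gamma$ is a non-negative tempered measure on $\R^3$, and $\gamma=\int e^{i\xi\cdot x}\mu(d\xi)$ for a non-negative tempered measure $\mu$.
\end{hypothesis}

Write $V$ for the space-time covariance, so that $V(\sigma,y)=|\sigma|^{-\al}\gamma(y)$, or $\delta_0(\sigma)\gamma(y)$ in the white case. Let $\nu$ be its spectral measure. For $h\in C_c^\infty(\R^{1+3})$ we put $V_h=V*h$, which is a smooth function, and $\|h\|_\cH^2=\int hV_h$. The noise is the isonormal process $W$ on the completion $\cH$, and it generates the $\sigma$-field of $\Omega$. The Fourier transform identifies $\cH^{\otimes n}$ with the Hermitian elements of $L^2(\nu^{\otimes n})$.

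We use the following facts from \cite{Ja}. The variables $\cE_h=\exp(W(h)-\frac12\|h\|_\cH^2)$ are total in $L^q(\Omega)$ for $q<\infty$, and $\E[I_n(g)\cE_h]=\langle g,h^{\otimes n}\rangle$, where $I_n$ is the multiple Wiener integral. Let $P_\lambda$ be the Mehler operator, which multiplies the $n$-th chaos by $\lambda^n$ and satisfies $\E[(P_\lambda F)\cE_h]=\E[F\cE_{\lambda h}]$. Nelson's theorem gives, for symmetric kernels $g_n$,
\begin{equation}\label{e:nelson}
\|P_{\sqrt{p-1}}F\|_2\le\|F\|_p\quad(1<p\le2),\qquad
\Big\|\sum_nI_n(g_n)\Big\|_p^2\le\sum_n(p-1)^nn!\|g_n\|^2\quad(p\ge2).
\end{equation}
Their use for Skorohod equations follows \cite{Le,BCC}.

\begin{lemma}\label{lem:Gamma}
Let $\Gamma(r)=\sup_x\gamma(x+B_r)$. For all $r>0$,
\[
c\,\Gamma(r)\le r^3\mu(B_{1/r})\le C\gamma(B_r).
\]
\end{lemma}

\begin{proof}
Take a Schwartz function $\psi\ge\1_{B_1}$ whose Fourier transform is supported in $B_1$. A multiple of $|\widehat g|^2$ will do, for a non-zero even $g\ge0$ in $C_c^\infty(B_{1/2})$. Then
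\[
\gamma(x+B_r)\le\int\psi\Big(\frac{y-x}r\Big)\gamma(dy)\le r^3\int|\widehat\psi(r\xi)|\,\mu(d\xi)\le Cr^3\mu(B_{1/r}).
\]
Exchanging the roles of $\gamma$ and $\mu$ gives the second inequality.
\end{proof}

\subsection{Generalized solutions of the Skorohod equation}

The wave kernel $G_r$ is the surface measure on the sphere of radius $r$, divided by $4\pi r$. It is non-negative and has mass $r$.

\begin{definition}\label{def:sol}
Let $p\in(1,\infty)$. A generalized solution in $L^p$ on $[0,T)$ is a family of linear maps $u(t,\cdot):C_c^\infty(\R^3)\to L^p(\Omega)$, measurable in $t$, with the following two properties.
\begin{enumerate}
\item[(a)] For each $T'<T$ and each compact set $S$ there are $C',k$ such that $\|u(t,\phi)\|_p\le C'\|\phi\|_{C^k}$ whenever $t\le T'$ and $\phi$ is supported in $S$.
\item[(b)] For all $t<T$, all $\phi$ and all $h\in C_c^\infty(\R^{1+3})$,
\begin{equation}\label{e:def}
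\E[u(t,\phi)\cE_h]=\int\phi+\int_0^t\E\big[u\big(s,V_h(s,\cdot)\,(G_{t-s}*\phi)\big)\cE_h\big]ds .
\end{equation}
\end{enumerate}
\end{definition}

The Malliavin derivative of $\cE_h$ is $\cE_hh$. Hence \eqref{e:def} is the usual mild equation, written by means of the duality that defines the Skorohod integral. In particular the random field solutions of \cite{CDST} are generalized solutions. Such a definition is standard in white noise analysis; a related one is used for the heat equation in \cite{QRV}.

\begin{notation}
With $s_0=t$, let $f_n=f_n(t,\phi)$ be the finite measure on $(\R^{1+3})^n$ given by
\[
f_n(ds,dx)=\1_{\{t>s_1>\dots>s_n>0\}}\,ds\int_{\R^3}dx_0\,\phi(x_0)\prod_{k=1}^nG_{s_{k-1}-s_k}(dx_k-x_{k-1}),
\]
and let $f_0=\int\phi$. We denote its symmetrization by $\tilde f_n$ and set
\[
a_n(t,\phi)=n!\int|\mathcal F\tilde f_n|^2\,d\nu^{\otimes n}\in[0,\infty].
\]
\end{notation}

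Let $\gamma_\kappa$ be the covariance with spectral measure $e^{-\kappa|\xi|^2}\mu$. It is a bounded continuous function and an average of translates of $\gamma$. The corresponding quantities $a_n^\kappa$ increase to $a_n$ as $\kappa\downarrow0$. With $V_\kappa$ the associated space-time covariance, we have
\begin{equation}\label{e:perm}
a_n^\kappa=\sum_{\rho\in\Sigma_n}\iint\prod_{k=1}^nV_\kappa\big(s_k-s'_{\rho(k)},x_k-x'_{\rho(k)}\big)f_n(ds,dx)f_n(ds',dx').
\end{equation}
By positivity, $a_n$ is non-decreasing in $\gamma$. After a shift in time we also see that
\begin{equation}\label{e:mono}
a_n(t,\phi)\le a_n(t',\phi')\qquad\text{if }t\le t'\text{ and }|\phi|\le\phi'.
\end{equation}
Integrals in the space variables will always be computed with $\gamma_\kappa$, and we omit the index. Upper bounds that are uniform over translates of $\gamma$ are uniform in $\kappa$. Lower bounds pass to the limit because $\liminf\gamma_\kappa(B_r)\ge\gamma(B_r)$, or by Fatou's lemma when $\gamma$ is a function.

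\begin{proposition}\label{prop:chaos}
Generalized solutions are unique. Moreover:
\begin{enumerate}
\item[(i)] If one exists in $L^p$ on $[0,T)$, then $\sum_n\min(1,p-1)^na_n(t,\phi)<\infty$ for all $t<T$ and all $\phi$.
\item[(ii)] If $p\ge2$ and $\sum_n(p-1)^na_n(t,\phi)<\infty$ for all $t<T$ and $\phi\ge0$, then $u(t,\phi)=\sum_nI_n(\tilde f_n)$ is a generalized solution in $L^p$ on $[0,T)$, and $\E[u(t,\phi)^2]=\sum_na_n(t,\phi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Iterate \eqref{e:def} $n$ times. The test functions in the remainder have supports in a fixed compact set and $C^k$ norms at most $(C')^n$. By (a), the remainder is $O((C't)^n/n!)$. Therefore
\begin{equation}\label{e:S}
\E[u(t,\phi)\cE_h]=\sum_{n\ge0}\int V_h^{\otimes n}\,df_n ,
\end{equation}
and this determines $u(t,\phi)$.

For (i), let $\lambda^2=\min(1,p-1)$. By \eqref{e:nelson}, $P_\lambda u(t,\phi)$ is in $L^2$; call its symmetric kernels $g_n$. Comparing homogeneous terms in \eqref{e:S} gives $\langle g_n,h^{\otimes n}\rangle=\lambda^n\int V_h^{\otimes n}df_n$. By polarization, $\mathcal Fg_n=\lambda^n\mathcal F\tilde f_n$ almost everywhere for $\nu^{\otimes n}$. Hence $\sum\lambda^{2n}a_n<\infty$.

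For (ii), the series converges in $L^p$ by \eqref{e:nelson}, and (a) holds with $k=0$ by \eqref{e:mono}. The sum satisfies \eqref{e:S}, and hence \eqref{e:def}.
\end{proof}

\begin{remark}\label{rem:approx}
Smoothing the noise in space by the heat kernel multiplies $\mathcal F\tilde f_n$ by $\prod_ke^{-\kappa|\xi_k|^2/2}$. Under the assumption of (ii), the smoothed solutions therefore converge to $u(t,\phi)$ in $L^p$. If the series in (i) diverges, their $L^p$ norms tend to infinity.

Other initial data multiply $f_n$ by $w(s_n,x_n)$, where $w$ is the free wave. By \eqref{e:perm}, the lower bound in \eqref{e:life} remains true when $w$ is locally bounded, and the upper bound when in addition $\inf w>0$.
\end{remark}

\subsection{The two-particle integral}

If $\omega,\omega'$ are independent and uniform on the unit sphere, then $|r\omega-r'\omega'|^2$ is uniform on $[(r-r')^2,(r+r')^2]$. This gives the known formula (see \cite{HHN})
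\begin{equation}\label{e:GG}
G_r*G_{r'}(y)=Q(r-r',y)\1_{\{|y|<r+r'\}},\qquad Q(\sigma,y):=\frac{\1_{\{|\sigma|<|y|\}}}{8\pi|y|}.
\end{equation}

\begin{notation}
Let $\phi\ge0$ and $\Phi(y)=\int\phi(x+y)\phi(x)dx$. We consider paths $\zeta_k=(\sigma_k,y_k)\in\R^{1+3}$, $0\le k\le n$, with $\sigma_0=0$. The length of a path is $S=\sum_{k=1}^n|y_k-y_{k-1}|$. For $U\ge0$ and $R>0$, set
\[
M_n^U(d\zeta)=\Phi(y_0)\,dy_0\prod_{k=1}^nQ(\zeta_k-\zeta_{k-1})U(\zeta_k)\,d\zeta_k,\qquad
\Lambda_n[U,R]=M_n^U(S\le R).
\]
\end{notation}

In the term $\rho=\mathrm{id}$ of \eqref{e:perm}, use the variables
\begin{equation}\label{e:var}
\sigma_k=s_k-s_k',\qquad \bar s_k=\tfrac12(s_k+s_k'),\qquad y_k=x_k-x_k'.
\end{equation}
By \eqref{e:GG}, the integral becomes one with respect to $M_n^V(d\zeta)\,d\bar s$. Its domain is given by $\bar s_{k-1}-\bar s_k>\frac12|y_k-y_{k-1}|$ and $\bar s_n>\frac12|\sigma_n|$, with $\bar s_0=t$. Integrating in $\bar s$ yields
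\begin{equation}\label{e:ladder}
\|f_n\|^2_{\cH^{\otimes n}}=\frac1{n!}\int\Big(t-\frac{S+|\sigma_n|}2\Big)_+^n\,M_n^V(d\zeta).
\end{equation}
We have $|\sigma_n|\le S$ on the support of $M_n^V$, and the other terms of \eqref{e:perm} are non-negative. Thus
\begin{equation}\label{e:lower}
a_n(t,\phi)\ge\frac{(t-R)^n}{n!}\Lambda_n[V,R]\qquad\text{for }0<R<t .
\end{equation}

\section{Existence and uniqueness of generalized solutions}\label{sec:main}

In this section and the next, $\al\in(0,1)$.

\subsection{On the necessary condition}

The solution can be destroyed by paths that stay at a single small scale.

\begin{proposition}\label{prop:nec}
For $t>0$ and non-zero $\phi\ge0$, we have $\limsup_na_n(t,\phi)^{1/n}\ge cAt$.
\end{proposition}

\begin{proof}
Let $D_r=\{|\sigma|\le2r,\ |y|<r\}$. If $(\sigma,y)\in D_r$ and $|y'|<r$, then $|y'-y|<2r$. So at least half of the interval $\{\sigma':|\sigma'-\sigma|<|y'-y|\}$ lies in $[-2r,2r]$. Consequently
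\[
\int_{D_r}Q(\zeta'-\zeta)V(\zeta')\,d\zeta'\ge\frac{\gamma(B_r)}{8\pi(2r)^{\al}}\qquad\text{for all }\zeta\in D_r .
\]
Since $\Phi(0)>0$, keeping only the paths inside $D_r$ gives, for small $r$,
\[
\Lambda_n[V,2nr]\ge c'r^3\big(c\,r^{-\al}\gamma(B_r)\big)^n .
\]
Let $A'<A$. By Lemma \ref{lem:Gamma}, $\gamma(B_r)\ge cA'r^{\al}\log(1/r)$ along a sequence $r\to0$. Choose $n=\lfloor\log(1/r)\rfloor$. Then $r^3\ge e^{-3n-3}$, and eventually $2nr\le t/2$. Since $n!\le n^n$, inequality \eqref{e:lower} gives $a_n\ge c'(cA't)^n$ for infinitely many $n$.
\end{proof}

\subsection{Bound for the $n$-th chaos}

The next estimate is a converse to \eqref{e:lower}. Its exponential factor is $e^{o(n)}$ as soon as $\tau=o(1/n)$.

\begin{proposition}\label{prop:upper}
For $0<\tau\le t$, let
\[
V_\tau(\sigma,y)=\Big(|\sigma|^{-\al}+\frac{C_0t^{1-\al}}\tau\Big)\1_{\{|\sigma|\le\tau\}}\gamma(y),\qquad C_0=\frac{2(1+\al)}{1-\al}.
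\]
Then for all $n\ge1$ and $\phi\ge0$,
\begin{equation}\label{e:upper}
a_n(t,\phi)\le e^{2n^2\tau/t}\,\frac{t^n}{n!}\,\Lambda_n[V_\tau,2t].
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: Reduction to short intervals.} Give the intervals $I=[r,r+l)$ the measure $\Pi(dI)=\al(1+\al)\,l^{-2-\al}dr\,dl$. A direct integration shows that
\[
|s-s'|^{-\al}=\int\1_I(s)\1_I(s')\,\Pi(dI).
\]
Thus $\|f\|_\cH^2=\int\|\int_If(s)ds\|_\gamma^2\,\Pi(dI)$, where $\|\cdot\|_\gamma$ is the Hilbert norm defined by the spatial covariance.

When $l>\tau$, cut $I\cap[0,t]$ into $N_I\le2(l\wedge t)/\tau$ equal intervals $J$ of length at most $\tau$. If $f$ vanishes for $s\notin[0,t]$, then $\|\int_If\|_\gamma^2\le N_I\sum_J\|\int_Jf\|_\gamma^2$. Let $\Pi'$ be obtained from $\Pi$ by replacing each such $I$ with its pieces, each carrying the weight $N_I$. Using $\Pi'$ in place of $\Pi$ increases the norm of $f$. Applied to one variable at a time, the same inequality shows that it increases all tensor norms.

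The measure $\Pi'$ charges only intervals of length at most $\tau$. Moreover
\[
\int_{l>\tau}N_I\1_I(s)\,\Pi(dI)\le\frac{2\al(1+\al)}\tau\int_0^\infty(l\wedge t)\,l^{-1-\al}dl=\frac{C_0t^{1-\al}}\tau .
\]
Hence
\begin{equation}\label{e:Pi}
\int\1_I(s)\1_I(s')\,\Pi'(dI)\le\Big(|s-s'|^{-\al}+\frac{C_0t^{1-\al}}\tau\Big)\1_{\{|s-s'|\le\tau\}}.
\end{equation}

\smallskip\noindent\emph{Step 2: Removing the permutations.} For $\mathbf I=(I_1,\dots,I_n)$, let $f_{\mathbf I}$ be the measure on $(\R^3)^n$ obtained by integrating $f_n$ over $s\in I_1\times\dots\times I_n$. Let $N(\mathbf I)$ be the number of different orders in which distinct points $t_k\in I_k$ can be arranged. For fixed $\mathbf I$, at most $N(\mathbf I)$ of the $n!$ terms in the symmetrization of $f_n$ contribute. Apply the Cauchy--Schwarz inequality to these terms. Since $N$ and $\Pi'^{\otimes n}$ are symmetric, we obtain
\begin{equation}\label{e:CS}
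a_n\le\int N(\mathbf I)\,\|f_{\mathbf I}\|_{\gamma^{\otimes n}}^2\,\Pi'^{\otimes n}(d\mathbf I).
\end{equation}

The squared norm in \eqref{e:CS} is the integral of a non-negative function over pairs of decreasing sequences $s,s'\in\prod_kI_k$. The midpoints $\bar s_k$ are then decreasing too, and $\bar s_k\in I_k$. If $j<k$ and $\bar s_j-\bar s_k>2\tau$, every point of $I_j$ exceeds every point of $I_k$. The order of $t_1,\dots,t_n$ is determined by the numbers $\#\{j<k:t_j<t_k\}$, $1\le k\le n$. It follows that
\[
N(\mathbf I)\le w(\bar s):=\prod_{k=1}^n\big(1+\#\{j<k:\ |\bar s_j-\bar s_k|\le2\tau\}\big).
\]
Insert this in \eqref{e:CS}, integrate in $\mathbf I$ by \eqref{e:Pi}, and pass to the variables \eqref{e:var}. On the domain of integration $\bar s$ is decreasing and $S\le2t$. Keeping only these constraints gives
\begin{equation}\label{e:split}
a_n\le\Lambda_n[V_\tau,2t]\int_{t>\bar s_1>\dots>\bar s_n>0}w(\bar s)\,d\bar s .
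\end{equation}

\smallskip\noindent\emph{Step 3: Counting forests.} Join $j$ and $k$ by an edge when $|\bar s_j-\bar s_k|\le2\tau$. The product $w(\bar s)$ counts the ways of attaching each $k$ to at most one neighbor $j<k$. Different choices produce different forests. So $w$ is at most the number of forests in this graph, which is a symmetric function of $\bar s$.

For independent uniform points in $[0,t]$, a given forest with $j$ edges is present with probability at most $(4\tau/t)^j$, as one sees by removing leaves. The integral in \eqref{e:split} is therefore at most
\[
\frac{t^n}{n!}\Big(1+\frac{4\tau}t\Big)^{n(n-1)/2}\le\frac{t^n}{n!}\,e^{2n^2\tau/t}.\qedhere
\]
\end{proof}

From now on we take
\begin{equation}\label{e:tau}
\tau=(t\wedge1)\,n^{-1-\al/2}.
\end{equation}
The exponential factor in \eqref{e:upper} is then at most $\exp(2n^{1-\al/2})$.

\subsection{On the sufficiency of the condition}\label{sec:suff}

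\begin{proposition}\label{prop:suff}
For $t>0$ and $\phi\ge0$, we have $\limsup_na_n(t,\phi)^{1/n}\le CAt$. If $A<\infty$, every $a_n(t,\phi)$ is finite.
\end{proposition}

\begin{proof}
Let $A<A'<\infty$. By Lemma \ref{lem:Gamma}, for $r$ in any fixed bounded set,
\begin{equation}\label{e:Gam}
\Gamma(r)\le r^{\al}\big(CA'\log_+(1/r)+C'\big).
\end{equation}
Define a positive operator by
\[
\cK F(\zeta)=\int_{|y'-y|\le2t}Q(\zeta'-\zeta)V_\tau(\zeta')F(\zeta')\,d\zeta' .
\]
It uses only the values of $F$ on $\{|\sigma|\le\tau\}$, and
\begin{equation}\label{e:K}
\Lambda_n[V_\tau,2t]\le\int\Phi(y)\,\cK^n1(0,y)\,dy .
\end{equation}
Write $\cK=\cK_1+\cK_2$ according to the two terms of $V_\tau$. Set $z_0=\frac14\min(\al,1-\al)$, and $e_z(\sigma,y)=|\sigma|^{-z}$ for $0<z\le2z_0$. All constants below are uniform in $z$.

\smallskip\noindent\emph{Step 1: Action on power weights.} For $0\le b\le\al+2z_0$ and $r>0$,
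\begin{equation}\label{e:avg}
\frac1r\int_{\sigma-r}^{\sigma+r}|a|^{-b}da\le\min\Big\{\frac{2r^{-b}}{1-b},\ C|\sigma|^{-b}\Big\}.
\end{equation}
Split the integral defining $\cK$ into the shells $r/2\le|y'-y|<r$, for dyadic $r\le4t$. On such a shell $Q\le r^{-1}\1_{\{|\sigma'-\sigma|<r\}}$, and the mass of $\gamma$ is at most $\Gamma(r)$. Hence
\begin{equation}\label{e:K1}
\cK_1e_z\le C\sum_r\Gamma(r)\,(r\vee|\sigma|)^{-\al-z}.
\end{equation}
For $\cK_2$, and $|\sigma|\le\tau$, the variable $\sigma'$ stays within distance $r\wedge2\tau$ of $\sigma$. By \eqref{e:avg}, \eqref{e:Gam} and \eqref{e:tau},
\begin{equation}\label{e:K2}
\cK_2e_z\le C'e_z\sum_r\frac{\Gamma(r)}{r\vee\tau}\le C'\tau^{\al-1}\log(2/\tau)\,e_z\le C'n^{1-\al/3}e_z .
\end{equation}

\smallskip\noindent\emph{Step 2: Moving the exponent.} Let $\eta=z_0/n$. Since $\log_+(1/r)\le\eta^{-1}r^{-\eta}$, we get from \eqref{e:Gam} that $\Gamma(r)\le(CA'n+C')r^{\al-\eta}$. For $z\in[z_0,2z_0]$, the sum in \eqref{e:K1} is then bounded by geometric series on both sides of $r=|\sigma|$. Together with \eqref{e:K2}, this gives
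\[
\cK e_z\le\big(CA'n+C'n^{1-\al/3}\big)e_{z+\eta}\qquad\text{on }\{|\sigma|\le\tau\}.
\]
On this set $1\le e_{z_0}$, because $\tau\le1$. After $n-1$ iterations we find there
\begin{equation}\label{e:iter}
\cK^{n-1}1\le\big(CA'n+C'n^{1-\al/3}\big)^{n-1}e_{2z_0}.
\end{equation}

\smallskip\noindent\emph{Step 3: The last integration.} Let $\Phi_\eps=\eps^{-3}\Phi(\cdot/\eps)$ with $0<\eps\le1$. Then
\[
\int_{|y-y_0|\le2t}\Phi_\eps(y_0)\,Q(\sigma,y-y_0)\,dy_0\le\frac{C'}{|y|+\eps}\1_{\{|\sigma|\le C'(|y|+\eps),\ |y|\le C'\}} .
\]
Also $V_\tau\le C'\tau^{-1}V$. Integrating in $\sigma$, and then over dyadic shells in $y$, we obtain
\begin{equation}\label{e:last}
\int\Phi_\eps(y)\,\cK e_z(0,y)\,dy\le\frac{C'}\tau\sum_{\eps\le r\le C'}\Gamma(r)\,r^{-\al-z}.
\end{equation}
For $\eps=1$ the right side is at most $C'n^2$. Combining this with \eqref{e:upper}, \eqref{e:K} and \eqref{e:iter}, we get
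\[
a_n\le C'n^2\exp\big(2n^{1-\al/2}\big)\frac{t^n}{n!}\big(CA'n+C'n^{1-\al/3}\big)^{n-1}.
\]
The claim follows from $n!\ge(n/e)^n$ on letting $A'\downarrow A$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:hom}}

Uniqueness is part of Proposition \ref{prop:chaos}. By Propositions \ref{prop:chaos}(i) and \ref{prop:nec}, every $t<T_p$ satisfies $\min(1,p-1)\,cAt\le1$. By Propositions \ref{prop:chaos}(ii) and \ref{prop:suff}, a solution exists in $L^{\max(p,2)}$ as long as $\max(1,p-1)\,CAt<1$. This proves \eqref{e:life} and the theorem.

If $\gamma\neq0$ is homogeneous of degree $-\alpha$, then $\mu(B_R)=R^\alpha\mu(B_1)$ with $\mu(B_1)>0$. So $A=0$ when $\al+\alpha\le3$, and $A=\infty$ otherwise. This proves the corollary. \qed

\section{Small scale behavior for critical noises}\label{sec:crit}

In this section $a_n$ and $\Lambda_n$ refer to the test function $\phi_\eps$ unless otherwise stated, and $\ell=\log(1/\eps)$.

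\subsection{Proof of Theorem \ref{thm:crit}}

We compute $a_n$ with $\gamma=|x|^{\al-3}$, so that $\E[u(t,\phi_\eps)^2]=\sum_n\theta^na_n$. Set $c_*=1/(1-\al)$.

\smallskip\noindent\emph{Step 1: Upper bound.} Let $0<z\le z_0$, and let $F(r)$ be the right side of \eqref{e:avg} for $b=\al+z$. Both $F$ and $\gamma$ are radially non-increasing. By the Hardy--Littlewood rearrangement inequality,
\[
\cK_1e_z(\sigma,y)\le\frac1{8\pi}\int\gamma(y+x)F(|x|)\,dx\le\frac12\int_0^\infty r^{\al-1}F(r)\,dr\le\Big(\frac{c_*}z+C\Big)|\sigma|^{-z}.
\]
For the last inequality we split the integral at $r=|\sigma|$. We now use \eqref{e:K2} and \eqref{e:last}, with the exponent $z$ kept fixed and $\Gamma(r)\le Cr^\al$. For small $\eps$ and $n\ge1$ this gives
\[
\theta^na_n\le C'\ell\,\eps^{-z}\,n^2\exp\big(2n^{1-\al/2}\big)\frac{(\theta t)^n}{n!}\Big(\frac{c_*}z+C'n^{1-\al/3}\Big)^n .
\]
For $\delta>0$, apply the inequality $(a+b)^n\le(1+\delta)^na^n+(1+\delta^{-1})^nb^n$. The series coming from the second term converges and does not involve $z$. Hence
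\[
\sum_n\theta^na_n\le C'\ell\exp\Big(z\ell+(1+2\delta)\frac{c_*\theta t}z\Big),
\]
where $C'$ depends on $\delta$ but not on $z$. Choose $z=\sqrt{c_*\theta t/\ell}$, let $\eps\to0$, and then let $\delta\to0$.

\smallskip\noindent\emph{Step 2: Lower bound.} Fix $M>3$ and let $n=\lfloor\sqrt{c_*\theta t\ell}\rfloor$. Suppose that $\Phi$ is supported in $B_{R_0}$. Keep only the paths with
\[
|y_1|\ge MR_0\eps,\qquad |y_k|\ge M|y_{k-1}|,\qquad |y_n|\le\tfrac12n^{-2},\qquad |\sigma_k|<(1-\tfrac2M)|y_k| .
\]
They have length at most $1/n$ and satisfy
\[
|\sigma_k-\sigma_{k-1}|<(1-\tfrac1M)|y_k|\le|y_k-y_{k-1}|\le(1+\tfrac1M)|y_k| .
\]
Integrate over $\sigma_k$ and over the direction of $y_k$. The $k$-th factor of $M_n^V$ then contributes at least $(1-\frac3M)c_*\,d\log|y_k|$. The admissible values of $(\log|y_k|)_{1\le k\le n}$ form a simplex of volume $(\ell-O(n))^n/n!$. By \eqref{e:lower},
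\[
\theta^na_n\ge\frac{\big((1-\frac3M-o(1))\,c_*\theta t\ell\big)^n}{(n!)^2}=\exp\Big(n\big[2+\log(1-\tfrac3M)+o(1)\big]\Big).
\]
Letting $M\to\infty$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:front}}

Put $V_0(\sigma,y)=|\sigma|^{-\al}|y|^{\al-3}$ and $|\zeta|=|\sigma|+|y|$. The function $H_z$ of \eqref{e:m} is homogeneous of degree $-z$, and
\begin{equation}\label{e:H}
|\zeta|^{-z}\le H_z(\zeta)\le\frac C{1-z}|\zeta|^{-z}.
\end{equation}
It follows that $m$ is finite on $(0,1)$ and bounded below by a positive constant. It is smooth, by differentiation under the integral. By Fatou's lemma $m(z)\to\infty$ as $z\to1$, since $H_z\to\infty$ on $\{|\sigma|<|y|\}$.

\begin{lemma}\label{lem:eig}
Let $F\ge0$ be even in $\sigma$, radial in $y$, and homogeneous of degree $-3-z$, with $z\in(0,1)$. Then
\[
Q*F=\Big(\frac1{4\pi}\int_{\R^3}F(1-y^1,y)\,dy\Big)H_z .
\]
In particular $Q*(V_0H_z)=m(z)H_z$.
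\end{lemma}

\begin{proof}
For $\omega$ uniform on the unit sphere, $\omega\cdot y$ is uniform on $[-|y|,|y|]$. Hence $H_z(\sigma,y)=\E_\omega|\sigma+\omega\cdot y|^{-z}$, and
\[
Q*F(\sigma,y)=\frac1{4\pi}\,\E_\omega\int F(\sigma+\omega\cdot y-\omega\cdot y',y')\,dy'.
\]
By the symmetries of $F$, the inner integral equals $|\sigma+\omega\cdot y|^{-z}\int F(1-x^1,x)\,dx$.
\end{proof}

Fix $0<z'<z<1$ and let $D=\Theta(z)-\Theta(z')$.

\smallskip\noindent\emph{Step 1: Upper bound.} Paths of length at most $2t$ keep $y$ in a fixed ball. There $\gamma_\kappa\le C'|y|^{\al-3-\eta}$ for any small fixed $\eta>0$, uniformly in $\kappa$. For given $n$ and small enough $\eta$, Lemma \ref{lem:eig} shows that this majorant makes $\Lambda_n$ finite. By dominated convergence, \eqref{e:upper} therefore holds with $\gamma$ itself.

Let $V_1$ be defined like $V_0$, with $\frac34\al$ in place of $\al$. We have
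\[
\log_+(1/r)\le(e\eta)^{-1}r^{-\eta},\qquad \tau^{-1}\1_{\{|\sigma|\le\tau\}}\le C'n^{1-\al/4}|\sigma|^{-3\al/4}.
\]
So for fixed $\delta>0$ and all $0<\eta\le\al/2$, on the ball,
\[
V_\tau\le|y|^{-\eta}\Big[\Big(\frac{1+\delta}{e\eta}+C'\Big)V_0+C'n^{1-\al/4}V_1\Big].
\]
Define exponents $b_0=z'<b_1<\dots<b_n=z$ by $\Theta(b_k)=\Theta(z')+kD/n$. Then, uniformly in $k$,
\[
\eta_k:=b_{k+1}-b_k=(1+o(1))\,m(b_k)D/n .
\]
By Lemma \ref{lem:eig} and dominated convergence,
\[
Q*(|y|^{-\eta_k}V_0H_{b_k})=(m(b_k)+o(1))H_{b_{k+1}},\qquad Q*(|y|^{-\eta_k}V_1H_{b_k})\le C'H_{b_{k+1}} .
\]
Integrating out one point of the path thus turns $H_{b_k}$ into at most $(1+\delta+o(1))\frac n{eD}H_{b_{k+1}}$. We begin with $1\le C'H_{z'}$ and end with $\int\Phi_\eps(y)H_z(0,y)dy\le C'\eps^{-z}$. By \eqref{e:upper},
\begin{equation}\label{e:frontup}
a_n\le C'\eps^{-z}\Big((1+\delta+o(1))\frac tD\Big)^n,
\end{equation}
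uniformly in $\eps\le1$. For the finitely many small $n$, smaller increments of the exponent give $a_n\le C'\eps^{-z}$.

If $t<\Theta(z)$, we can choose $z'$ and $\delta$ so small that \eqref{e:frontup} is summable. Then $\sum_na_n\le C'\eps^{-z}$. This holds for every $\phi\ge0$. It proves that $T_2\ge\Theta(1)$, and gives the upper bound on the exponent.

\smallskip\noindent\emph{Step 2: A Markov chain.} For $b\in(0,1)$, Lemma \ref{lem:eig} shows that
\[
P_b(\zeta,d\zeta')=\frac{Q(\zeta'-\zeta)V_0(\zeta')H_b(\zeta')}{m(b)H_b(\zeta)}\,d\zeta'
\]
is a Markov kernel. Let $\ell_j=-\log|\zeta_j|$ along the chain, and $v=m'/m$. The expectation of $(H_{b+a}/H_b)(\zeta_j)$ is $(m(b+a)/m(b))^j$ times its initial value. By \eqref{e:H}, for small $|a|$,
\[
\E\,e^{a(\ell_j-\ell_0)}\le C'\exp\big(j\,(av(b)+C'a^2)\big).
\]
Fix $\delta>0$. By Chernoff's inequality and a union bound, the event
\begin{equation}\label{e:tube}
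\max_{j\le k}|\ell_j-\ell_0-jv(b)|\le\delta k
\end{equation}
has probability at least $\frac12$ for large $k$, uniformly in $\zeta_0\neq0$. Now undo the change of measure. Under $k$ steps of the kernel $Q(\zeta'-\zeta)V_0(\zeta')d\zeta'$, the event \eqref{e:tube} has mass at least
\begin{equation}\label{e:mass}
c'\exp\big(k\,[\log m(b)-b\,v(b)-\delta]\big).
\end{equation}

\smallskip\noindent\emph{Step 3: Lower bound.} For $x\in[0,1]$ define $Z$ and $L$ by
\[
\Theta(Z(x))=\Theta(z)-xD,\qquad L(x)=\frac1{D\,m(Z(x))}.
\]
Then $Z'L=-1$, $L'=v(Z)$ and $\min L>0$. Fix a large integer $J$, and take a multiple $n$ of $J$ with $nL(0)=\ell+O(1)$. Restrict $y_0$ to a shell $|y_0|\asymp\eps$ on which $\Phi_\eps$ has mass at least $c'$. Divide the path into $J$ stages of $n/J$ steps. In stage $i=0,\dots,J-1$, impose \eqref{e:tube} with $b=Z(i/J)$.

On these paths $|\ell_j-nL(j/n)|\le(\delta+C'/J)n$ for all $j$. For small $\delta$ and large $J$, their length is exponentially small in $n$. Also $V(\zeta_j)\ge(1-o(1))\,\ell_jV_0(\zeta_j)$, because $|y_j|\le|\zeta_j|$. Multiply the bounds \eqref{e:mass}, and use \eqref{e:lower} and Stirling's formula. Given $\delta'>0$, we obtain for suitable $\delta,J$ and all small $\eps$
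\begin{align}
\frac1n\log a_n&\ge1+\log t+\int_0^1\big[\log L+\log m(Z)-ZL'\big]dx-\delta'\notag\\
&=\log\frac tD+zL(0)-z'L(1)-\delta'.\label{e:frontlow}
\end{align}
The equality follows from $L\,m(Z)=1/D$ and an integration by parts. Note that $z'L(1)\to0$ as $z'\to0$.

If $t=\Theta(z)$, then $t\ge D$. Divide \eqref{e:frontlow} by $L(0)$, and let $\eps\to0$ and then $z',\delta'\to0$. This gives $\liminf\ell^{-1}\log\E[u(t,\phi_\eps)^2]\ge z$.

Finally, let $t>\Theta(1)$. Since $\Phi\ge c'\eps^3\Phi_\eps$ for small $\eps$, the same paths give a bound for the fixed test function $\phi$:
\[
\limsup_n\frac1n\log a_n(t,\phi)\ge\log\frac t{\Theta(1)}-\frac3{D\,m(z)}-z'L(1).
\]
The right side is positive when $z$ is close to $1$ and $z'$ is close to $0$. By Proposition \ref{prop:chaos}(i), $T_2\le\Theta(1)$. \qed

\section{Noises that are constant or white in time}\label{sec:ends}

\subsection{Proof of Theorem \ref{thm:ends}(i)}

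\emph{Step 1: Global existence.} Here $V(\sigma,y)=\gamma(y)$ and $\int Q(\sigma,y)d\sigma=1/(4\pi)$. We use $a_n\le n!\|f_n\|^2$, formula \eqref{e:ladder}, and the inequality $(t-S/2)_+^n\le t^ne^{-nS/(2t)}$. When $\phi$ is any probability measure, including a point mass, this gives
\[
a_n^{1/n}\le\frac t{4\pi}\sup_x\int e^{-n|y-x|/(2t)}\gamma(dy)\le\frac t{4\pi}\int_0^\infty\Gamma\Big(\frac{2tr}n\Big)e^{-r}dr .
\]
By Lemma \ref{lem:Gamma}, $\Gamma(r)\le C'(1+r)^3$. If $\mu(B_R)=o(R^3)$, then also $\Gamma(0+)=0$, and so $a_n^{1/n}\to0$. The chaos series then converges at each point, in every $L^p$. By the chaos criterion recalled in \cite{CDST}, its sum is a global random field solution.

\smallskip\noindent\emph{Step 2: White noise.} Let $\gamma=\theta\delta_0$ and $p\ge2$. It is proved in \cite{BCC} that a random field solution exists in $L^p$ up to the time \eqref{e:BCC}. We show by duality that no solution exists afterwards.

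For $q\ge0$ in $C_c^\infty(\R^3)$, choose $h$ with $V_h=q$. Then $\|h\|_\cH^2=\|q\|_2^2/\theta$. Let $U_q$ solve \eqref{e:swe} with $q$ in place of $\dot W$. By \eqref{e:S} and H\"older's inequality,
\begin{equation}\label{e:dual}
\|u(t,\phi)\|_p\ge\exp\Big(-\frac{\|q\|_2^2}{2\theta(p-1)}\Big)\int\phi(x)\,U_q(t,x)\,dx .
\end{equation}
Let $\lambda(q)$ be the top of the spectrum of $\Delta+q$. By the Cauchy--Schwarz inequality and a dilation of $g$ by the factor $4$,
\[
\sup_{\|q\|_2=1}\lambda(q)=\sup_{\|g\|_2=1}\big\{\|g\|_4^2-\|\nabla g\|_2^2\big\}=\frac\cM8 .
\]
If $t$ exceeds the time \eqref{e:BCC}, we can thus choose $q$ with $\|q\|_2=1$ such that $\lambda=\lambda(q)>0$ and $t\sqrt\lambda>1/(2\theta(p-1))$.

Let $\psi>0$ be the ground state, which is bounded with bounded gradient. The function $\cosh(s\sqrt\lambda)\psi(x)$ solves the wave equation with potential $q$ and data $(\psi,0)$. The free wave with these data is bounded by $C'(1+s)$. Since $G$ and $q$ are non-negative, a comparison of the two Neumann series gives
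\[
U_q(s,x)\ge c'(1+s)^{-1}e^{s\sqrt\lambda}\psi(x).
\]
Now put $q_R=R^2q(R\,\cdot)$. Then $\|q_R\|_2^2=R$ and $U_{q_R}(t,x)=U_q(Rt,Rx)$. Take $\phi\ge0$ with $\phi(0)>0$. For the potential $q_R$, the right side of \eqref{e:dual} is at least
\[
c'R^{-4}\exp\Big(R\Big[t\sqrt\lambda-\frac1{2\theta(p-1)}\Big]\Big),
\]
which tends to infinity with $R$. This proves \eqref{e:BCC}.

The same argument applies to the partial sums $u_N(t,0)$ of the chaos series, because $\E[u_N(t,0)\cE_h]\to U_q(t,0)$. It yields $\|u_N(t,0)\|_p\to\infty$, which is the form in which the conjecture is stated in \cite{BCC}.

\smallskip\noindent\emph{Step 3: General covariance.} Suppose that $\mu(B_R)$ is not $o(R^3)$. By Lemma \ref{lem:Gamma}, $\gamma(B_r)$ does not tend to $0$, so $\gamma\ge\theta\delta_0$ for some $\theta>0$. By monotonicity in $\gamma$, the series in Proposition \ref{prop:chaos}(i) dominates the second moment series for the covariance $\min(1,p-1)\theta\delta_0$. That series diverges for large $t$, by Step 2 with exponent $2$. Hence $T_p<\infty$. \qed

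\subsection{Proof of Theorem \ref{thm:ends}(ii)}

Only the identity contributes to \eqref{e:perm}, and all $\sigma_k$ vanish in \eqref{e:ladder}. Thus
\begin{equation}\label{e:white}
a_n(t,\phi)=\int\Phi(y_0)\frac{(t-S/2)_+^n}{n!}\prod_{k=1}^n\frac{\gamma(y_k)}{8\pi|y_k-y_{k-1}|}\,dy_0\cdots dy_n .
\end{equation}
Let $\mathcal R_\beta=(\beta^2-\Delta)^{-1}$, whose kernel is $e^{-\beta|y|}/(4\pi|y|)$.

Assume \eqref{e:trace}. It passes to $\gamma_\kappa$, and it implies that $\gamma^{1/2}\mathcal R_\beta\gamma^{1/2}$ has norm at most $K$ on $L^2$ for every $\beta\ge1$. In \eqref{e:white} use the bound $(t-S/2)_+^n/n!\le(2\beta)^{-n}e^{2\beta t-\beta S}$, and note that $y_n$ lies in a ball $B$ of radius $2t+C'$. For $n\ge1$ we get
\[
a_n\le\frac{e^{2\beta t}}{(4\beta)^n}\big\langle\gamma^{1/2}\mathcal R_\beta\Phi,\ (\gamma^{1/2}\mathcal R_\beta\gamma^{1/2})^{n-1}\gamma^{1/2}\1_B\big\rangle\le C'(1+t)^{3/2}e^{2\beta t}\Big(\frac K{4\beta}\Big)^n,
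\]
with $C'$ independent of $t$. Taking $\beta$ large and applying Proposition \ref{prop:chaos}(ii), we obtain a global solution in every $L^p$, whose moments grow at most exponentially.

Conversely, suppose that $\E[u(t,\phi)^2]$ grows at most exponentially for one non-zero $\phi\ge0$. For large $\beta$ and every $\kappa$, formula \eqref{e:white} gives
\[
\frac1{2\beta}\int\Phi\,Y=\int_0^\infty e^{-2\beta t}\sum_na_n^\kappa(t,\phi)\,dt<\infty,\qquad\text{where}\quad Y=\sum_{n\ge0}(4\beta)^{-n}(\mathcal R_\beta\gamma_\kappa)^n1 .
\]
We have $Y=1+(4\beta)^{-1}\mathcal R_\beta(\gamma_\kappa Y)$. Since this is finite at some point, the form of the kernel of $\mathcal R_\beta$ shows that $Y$ is locally integrable. Schur's test with the weight $\gamma_\kappa^{1/2}Y$ then gives $\|\gamma_\kappa^{1/2}\mathcal R_\beta\gamma_\kappa^{1/2}\|\le4\beta$. Equivalently,
\[
\int g^2\gamma_\kappa\le4\beta\big(\beta^2\|g\|_2^2+\|\nabla g\|_2^2\big).
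\]
Letting $\kappa\to0$ proves \eqref{e:trace}. \qed

\begin{thebibliography}{99}

\bibitem{Ba} R. M. Balan, The stochastic wave equation with multiplicative fractional noise: a Malliavin calculus approach. \emph{Potential Anal.} 36 (2012).

\bibitem{BCC} R. M. Balan, L. Chen and X. Chen, Exact asymptotics of the stochastic wave equation with time-independent noise. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 58 (2022), 1590--1620.

\bibitem{BCW} R. M. Balan, L. Chen and J. Wang, Exact super-exponential moment growth for the one-dimensional hyperbolic Anderson model: Skorohod regime. arXiv:2611.37647.

\bibitem{BS17} R. M. Balan and J. Song, Hyperbolic Anderson model with space-time homogeneous Gaussian noise. \emph{ALEA} 14 (2017).

\bibitem{BS19} R. M. Balan and J. Song, Second order Lyapunov exponents for parabolic and hyperbolic Anderson models. \emph{Bernoulli} 25 (2019).

\bibitem{CSZ} F. Caravenna, R. Sun and N. Zygouras, The critical 2d stochastic heat flow. \emph{Invent. Math.} 233 (2023).

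\bibitem{CLO} A. Chapouto, J. Li and T. Oh, Fourier restriction norm method adapted to controlled paths: stochastic wave equations. arXiv:2607.07618.

\bibitem{LC} L. Chen, Stratonovich waves driven by space-time Gaussian noise. arXiv:2611.23014.

\bibitem{XC} X. Chen, Time-dependency in hyperbolic Anderson model: Stratonovich regime. arXiv:2510.01412.

\bibitem{CDST} X. Chen, A. Deya, J. Song and S. Tindel, Solving the hyperbolic Anderson model 1: Skorohod setting. arXiv:2112.04954.

\bibitem{CDST2} X. Chen, A. Deya, J. Song and S. Tindel, Hyperbolic Anderson model 2: Strichartz estimates and Stratonovich setting. arXiv:2205.15773.

\bibitem{CL} F. Colombini and N. Lerner, Hyperbolic operators with non-Lipschitz coefficients. \emph{Duke Math. J.} 77 (1995).

\bibitem{Da} R. C. Dalang, Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s. \emph{Electron. J. Probab.} 4 (1999).

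\bibitem{EY} L. Erd\H{o}s and H.-T. Yau, Linear Boltzmann equation as the weak coupling limit of a random Schr\"odinger equation. \emph{Comm. Pure Appl. Math.} 53 (2000).

\bibitem{HHN} Y. Hu, J. Huang and D. Nualart, On H\"older continuity of the solution of stochastic wave equations in dimension three. \emph{Stoch. PDE Anal. Comput.} 2 (2014).

\bibitem{Ja} S. Janson, \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{Le} K. L\^e, A remark on a result of Xia Chen. \emph{Statist. Probab. Lett.} 118 (2016).

\bibitem{MT} C. Mueller and R. Tribe, A singular parabolic Anderson model. \emph{Electron. J. Probab.} 9 (2004).

\bibitem{QRV} J. Quastel, A. Ram\'irez and B. Vir\'ag, KPZ fluctuations in the planar stochastic heat equation. arXiv:2210.13607.

\bibitem{WXZ} X. Wang, P. Xia and G. Zheng, Hyperbolic Anderson model with time-independent rough noise: solvability and exact asymptotics. arXiv:2611.37469.

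\end{thebibliography}

\end{document}
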